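\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\GKdim}{GKdim}

\title[Centralizers and growth]{An elementary proof of Bell's bound for centralizers in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finitely generated domain of finite Gelfand-Kirillov dimension over a field. Bell proved that if $a\in A$ is not algebraic over the extended centre of $A$, then its centralizer has Gelfand-Kirillov dimension at most $\GKdim(A)-1$. We give a short, direct proof that uses only one commutator identity and linear algebra over a division ring.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and let $R$ be a $K$-algebra. For a subspace $V$ of $R$, write $V^n$ for the span of the products of $n$ elements of $V$, with $V^0=K$. The Gelfand-Kirillov dimension (GK dimension) of $R$ is
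\[
\GKdim(R)\ =\ \sup_V\ \limsup_{n\to\infty}\frac{\log(\dim_K V^n)}{\log n},
\]
where $V$ runs over the finite-dimensional subspaces containing $1$. If $R$ is finitely generated, every such $V$ that generates $R$ attains the supremum. The standard reference is Krause and Lenagan \cite{KL}.

Centralizers in domains of small growth tend to be smaller still. Amitsur \cite{Am} proved that non-scalar elements of the first complex Weyl algebra have commutative centralizers. Bell and Small \cite{BS} obtained the same conclusion, and showed that these centralizers have GK dimension $1$, in every finitely generated domain of GK dimension $2$ over an algebraically closed field that satisfies no polynomial identity. Bell \cite{Bell} then proved that the dimension drops in general.

To state his result, recall that a domain $A$ of finite GK dimension is an Ore domain. (If $x,y\ne0$ and $xA\cap yA=0$, then the $2^n$ words of length $n$ in $x,y$ are linearly independent, so $A$ grows exponentially. The other side is symmetric.) Thus $A$ has a quotient division algebra $Q(A)$, whose centre $Z(Q(A))$ is called the \emph{extended centre} of $A$. We write $C(a;R)$ for the centralizer of $a$ in a ring $R$.

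\begin{thm}[{Bell \cite[Theorem 1.1]{Bell}}]\label{thm: main}
Let $A$ be a domain of finite GK dimension that is finitely generated as an algebra over a field $K$. Then every $a\in A$ that is not algebraic over $Z(Q(A))$ satisfies
\[
\GKdim(C(a;A))\ \le\ \GKdim(A)-1.
\]
\end{thm}

Bell's proof is by contradiction. If the bound fails, a theorem of Borho and Kraft \cite{BK} makes $Q(A)$ finite-dimensional on both sides over the quotient division algebra of the centralizer. He then tensors both division algebras with a rational function field over the extended centre, checks that the resulting rings are noetherian and that the larger one is simple, and applies Lenagan's lemma on descent of simplicity. One could replace this second step by the centralizer theorem for division rings \cite[Theorem 15.4]{Lam}, but the proof would still rest on two substantial results.

The proof below uses none of these results, and it needs no tensor products, chain conditions or change of base field. We show directly that among the words of length at most $n$ in the generators of $A$ there are $n+1$ that are linearly independent over the centralizer. The theorem follows by counting dimensions.

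The two devices involved are classical. Shortening a linear identity by taking commutators goes back to Wedderburn \cite{We} and to Artin and Whaples \cite{AW}; see also Martindale \cite{Ma}. Multiplying a subspace of a subalgebra by elements independent over that subalgebra is the counting step of Borho and Kraft \cite{BK}, also used in \cite{Bell2}. The simplification comes from noting that each commutator removes one term of the identity at the cost of one letter of word length. A single induction therefore supplies the independent elements together with the bound on their length.

\section{Proofs}

Let $A$ and $a$ be as in Theorem \ref{thm: main}, and put $D=Q(A)$. An element of $D$ that commutes with a generating set of $A$ commutes with every element of $A$ and with the inverse of every nonzero element of $A$. It therefore lies in $Z(D)$.

\begin{lem}\label{lem: 1}
Let $V$ be a subspace of $A$ that contains $1$ and generates $A$. Let $n\ge0$ and $d_0,\ldots,d_n\in D$. If
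\[
f(x)\ =\ \sum_{i=0}^n d_i\,x\,a^i
\]
vanishes for all $x\in V^n$, then $d_0=\cdots=d_n=0$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, take $x=1$. Now let $n\ge1$. If $d_n=0$, the inductive hypothesis applies, because $V^{n-1}\subseteq V^n$. Otherwise, multiplying on the left by $d_n^{-1}$, we may assume that $d_n=1$. Fix $v\in V$. For every $x\in V^{n-1}$, both $x$ and $vx$ lie in $V^n$, so
\[
0\ =\ f(vx)-vf(x)\ =\ \sum_{i=0}^{n-1}(d_iv-vd_i)\,x\,a^i .
\]
By induction, $d_iv=vd_i$ for all $i$. Since $v\in V$ was arbitrary, every $d_i$ lies in $Z(D)$. But then $f(1)=0$ is a monic equation for $a$ over $Z(D)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $W$ be a finite-dimensional subspace of $C(a;A)$ containing $1$, and enlarge it to a finite-dimensional subspace $V$ that generates $A$. The centralizer $E=C(a;D)$ is a division subalgebra of $D$. Fix $n\ge2$, and choose $x_1,\ldots,x_m\in V^n$ forming a basis of the right $E$-vector space spanned by $V^n$.

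We claim that $m>n$. If not, the $n+1$ vectors $(x_1a^i,\ldots,x_ma^i)$, $0\le i\le n$, are linearly dependent in the left $D$-vector space $D^m$. That is, there are $d_0,\ldots,d_n\in D$, not all zero, such that $f(x)=\sum_i d_ixa^i$ vanishes at $x_1,\ldots,x_m$. Since $E$ commutes with $a$, the map $f$ is right $E$-linear. Hence $f$ vanishes on $V^n$, contrary to Lemma \ref{lem: 1}.

As $W^n\subseteq E\cap V^n$, the sum $x_1W^n+\cdots+x_mW^n$ is direct and is contained in $V^{2n}$. Each summand has the same dimension as $W^n$, so
\[
(n+1)\dim_K W^n\ \le\ \dim_K V^{2n}.
\]
Take logarithms, divide by $\log n$, and let $n\to\infty$. Since $\log(2n)/\log n\to1$, we get
\[
1+\limsup_{n\to\infty}\frac{\log(\dim_K W^n)}{\log n}\ \le\ \GKdim(A).
\]
Taking the supremum over $W$ proves the theorem.
\end{proof}

\section{Concluding remarks}

The estimate $m\ge n+1$ is sharp. Let $A_1$ be the complex Weyl algebra, with generators $x,y$ and relation $yx-xy=1$. Its extended centre is $\mathbb C$. Take $a=x$, and let $V$ be spanned by $1,x,y$. Then $V^n$ is spanned by the monomials $y^ix^j$ with $i+j\le n$, so $1,y,\ldots,y^n$ span $V^nE$ over $E$. Equality also holds in Theorem \ref{thm: main} for this example, since $C(x;A_1)=\mathbb C[x]$.

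The proof uses nothing about the powers of $a$ beyond their linear independence over $Z(D)$. It works unchanged if $a^i$ is replaced by $a_i$, where $a_0,a_1,\ldots\in D$ are linearly independent over $Z(D)$, and $E$ is taken to be their common centralizer. Hence the elements of $A$ that commute with any given infinite-dimensional $Z(D)$-subspace of $D$ form an algebra of GK dimension at most $\GKdim(A)-1$.

One cannot replace domains by prime noetherian algebras. In $M_2(A_1)$, the matrix $\operatorname{diag}(x,0)$ is transcendental over the extended centre $\mathbb C$. Its centralizer contains $\operatorname{diag}(0,A_1)$, and so has the same GK dimension as $M_2(A_1)$.

Finally, Bell \cite[Theorem 1.2]{Bell} deduces from Theorem \ref{thm: main} that $C(a;A)$ satisfies a polynomial identity when, in addition, $A$ is noetherian of GK dimension $3$ and $K=\mathbb C$. That deduction uses only the statement of the theorem, and we do not repeat it here.

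\begin{thebibliography}{9}

\bibitem{Am} S. A. Amitsur, Commutative linear differential operators. \emph{Pacific J. Math.} {\bf 8} (1958), 1--10.

\bibitem{AW} E. Artin and G. Whaples, The theory of simple rings. \emph{Amer. J. Math.} {\bf 65} (1943), 87--107.

\bibitem{Bell} J. P. Bell, Centralizers in domains of finite Gelfand-Kirillov dimension. arXiv:0810.3054 (2008).

\bibitem{Bell2} J. P. Bell, Division algebras of Gelfand-Kirillov transcendence degree 2. \emph{Israel J. Math.} {\bf 171} (2009), 51--60.

\bibitem{BS} J. P. Bell and L. W. Small, Centralizers in domains of Gelfand-Kirillov dimension 2. \emph{Bull. London Math. Soc.} {\bf 36} (2004), 779--785.

\bibitem{BK} W. Borho and H. Kraft, \"Uber die Gelfand-Kirillov-Dimension. \emph{Math. Ann.} {\bf 220} (1976), 1--24.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition. Graduate Studies in Mathematics 22, American Mathematical Society, 2000.

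\bibitem{Lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, second edition. Graduate Texts in Mathematics 131, Springer, 2001.

\bibitem{Ma} W. S. Martindale III, Prime rings satisfying a generalized polynomial identity. \emph{J. Algebra} {\bf 12} (1969), 576--584.

\bibitem{We} J. H. M. Wedderburn, On division algebras. \emph{Trans. Amer. Math. Soc.} {\bf 22} (1921), 129--135.

\end{thebibliography}

\end{document}
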